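\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Unit cyclotomic multiple zeta values for $\mu_N$]
{Unit cyclotomic multiple zeta values for $\mu_N$:\\
an elementary proof of the spanning theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_N$ be the group of $N$-th roots of unity. Using motivic bases,
J.~Li proved that for $N=2,3,4$ the cyclotomic multiple zeta values for
$\mu_N$ are spanned over $\mathbb{Q}$ by the unit ones, those whose exponents
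all equal $1$. We give a short proof by elementary analysis. It applies to
every $N\geq 2$, which answers a question of Li, and it produces explicit
integer coefficients.
\end{abstract}

\subjclass[2020]{11M32}
\keywords{Multiple zeta values, roots of unity, iterated integrals}
\maketitle

\section{Introduction}

Let $N$ be a positive integer and let $\mu_N\subset\mathbb{C}$ be the group of
$N$-th roots of unity. A cyclotomic multiple zeta value for $\mu_N$ is a number
\[
\zeta\binom{k_1,\dots,k_r}{\epsilon_1,\dots,\epsilon_r}
=\sum_{0<n_1<\dots<n_r}
\frac{\epsilon_1^{n_1}\cdots\epsilon_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},
\]
where $k_j\geq 1$, $\epsilon_j\in\mu_N$ and $(k_r,\epsilon_r)\neq(1,1)$.
Its \emph{weight} is $k_1+\dots+k_r$. It is a \emph{unit} value if every $k_j$
equals $1$, and a \emph{classical} value if every $\epsilon_j$ equals $1$.

Unit values for $\mu_2$ appear in the work of Borwein, Bradley, Broadhurst and
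Lison\v{e}k \cite{BBBL}. For $N=3,4$, Zhao conjectured that certain unit values
form a basis in each weight; see \cite[Conjecture 1.1]{Li}. In support of this,
Li proved the following theorem.

\begin{Thm}[{\cite[Theorem 1.2]{Li}}]\label{li}
If $N\in\{2,3,4\}$, the $\mathbb{Q}$-span of the unit values for $\mu_N$
contains every cyclotomic multiple zeta value for $\mu_N$.
\end{Thm}

Li applies a M\"obius substitution to the generators found by Glanois
\cite{Gla}, following Deligne \cite{Del}. That these numbers do generate is a
deep fact, which rests on mixed Tate motives \cite{DG} and on Borel's
computation of $K$-groups. For $N=2$, Hirose and Sato \cite{HS2} obtained such
generators without motives, using regularized limits of iterated integrals
together with the distribution and double shuffle relations.

Li also asked whether Theorem \ref{li} holds for general $N$
\cite[Remark 3.8]{Li}. We prove the following stronger statement directly,
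without first finding a small set of generators.

\begin{Thm}\label{main}
Let $N\geq 2$. Every cyclotomic multiple zeta value for $\mu_N$ of weight $n$
is a $\mathbb{Z}$-linear combination of unit values for $\mu_N$ of weight $n$.
\end{Thm}

The idea is as follows. A unit value is an iterated integral from $0$ to $1$ in
which $dt/t$ does not occur. In a general iterated integral, we move the pole
at $0$ and the lower limit $0$ \emph{together} to a point $z$. Differentiating
in $z$ then produces only the forms $dz/(z-\eta)$ with $\eta\in\mu_N$, and
never $dz/z$. Integrating back from $z=1$ to $z=0$ therefore gives unit values.
The constants of integration are classical values, and these turn into unit
values when their path of integration is cut at a suitable point.

The tools are known. Lemma \ref{diff} is Goncharov's differential formula
\cite{Gon}; see also \cite{HIST}. Expanding an iterated integral in a parameter
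by this formula and then specializing is the method behind the confluence
relations of Hirose and Sato \cite{HS1,HS2}, which are the closest precedent
for our argument. It is also standard in the theory of hyperlogarithms
\cite{Bro,Pan}. Lemma \ref{holder} is the H\"older convolution of \cite{BBBL},
taken at the point $1/(1-\epsilon)$; for $N=2$ see also \cite[Section 4]{Zlo}.
Our contribution is the choice of deformation and its combination with this
convolution. We prove both lemmas, and no integral needs to be regularized.

Section \ref{prelim} collects the facts about iterated integrals, Section
\ref{proofs} proves Theorem \ref{main}, and Section \ref{calc} makes the
coefficients explicit. We do not treat the further results of \cite{Li}, which
concern particular generating sets and the depth filtration.

\section{Iterated integrals}\label{prelim}

\subsection{Words and their integrals}

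Let $\Delta_n=\{0<t_1<\dots<t_n<1\}$. For complex numbers $x\neq y$ and a word
$w=(a_1,\dots,a_n)$ with complex letters, the iterated integral along the
segment from $x$ to $y$ is
\[
I(x;w;y)=\int_{\Delta_n}\prod_{i=1}^n\frac{(y-x)\,dt_i}{x+(y-x)t_i-a_i},
\qquad I(x;\emptyset;y)=1 .
\]
It converges absolutely if $a_1\neq x$, $a_n\neq y$ and no letter lies on the
open segment. It is unchanged when one affine bijection of $\mathbb{C}$ is
applied to $x$, $y$ and all the letters. The substitution $t_i\mapsto 1-t_i$
gives
\[
I(x;a_1,\dots,a_n;y)=(-1)^nI(y;a_n,\dots,a_1;x).
\]
We write $I(w)=I(0;w;1)$.

Fix $N\geq 2$. A word with letters in $\{0\}\cup\mu_N$ is \emph{admissible} if
it is empty, or if $a_1\neq 0$ and $a_n\neq 1$. An admissible word is
\emph{unit} if its letters lie in $\mu_N$, and \emph{classical} if they lie in
$\{0,1\}$. Expansion in geometric series gives the usual formula
\begin{equation}\label{rep}
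\zeta\binom{k_1,\dots,k_r}{\epsilon_1,\dots,\epsilon_r}
=(-1)^rI\bigl(\eta_1,\{0\}^{k_1-1},\dots,\eta_r,\{0\}^{k_r-1}\bigr),
\qquad \eta_j=(\epsilon_j\cdots\epsilon_r)^{-1},
\end{equation}
where $\{0\}^k$ stands for $k$ zeros. Thus the nonempty admissible words
correspond to the cyclotomic multiple zeta values, with length corresponding to
weight and unit words to unit values.

Let $\U_n$ be the $\mathbb{Z}$-span of the numbers $I(u)$, where $u$ is a unit
word of length $n$. In particular $\U_0=\mathbb{Z}$. Theorem \ref{main} says
that $I(w)\in\U_n$ for every admissible word $w$ of length $n$.

Cutting $\Delta_m\times\Delta_n$ into simplices writes $I(u)I(v)$ as the sum of
the $I(w)$ over all shuffles $w$ of $u$ and $v$. A shuffle of two unit words is
a unit word, so
\begin{equation}\label{prod}
\U_m\,\U_n\subseteq\U_{m+n}.
\end{equation}

\subsection{The differential formula}

We write $w^{(i)}$ for the word $w$ with its $i$-th letter deleted.

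\begin{lem}\label{diff}
Let $n\geq 1$ and let $b=(b_1,\dots,b_n)$ be a word of smooth functions of
$z\in[0,1)$. Put $b_0=0$ and $b_{n+1}=1$. Suppose that
\begin{itemize}
\item each $b_i$ is the constant $0$, is the constant $1$, or takes its values
in $\mathbb{C}\setminus[0,1]$, and that $b_1\neq 0$, $b_n\neq 1$;
\item each difference $b_{i+1}-b_i$ vanishes either identically or nowhere.
\end{itemize}
For $0\leq i\leq n$ let $\lambda_i$ be the logarithmic derivative of
$b_{i+1}-b_i$, with $\lambda_i=0$ if $b_{i+1}=b_i$. Then
\[
\frac{d}{dz}I(b)=\sum_{i=1}^n(\lambda_i-\lambda_{i-1})\,I(b^{(i)}).
\]
Here the terms with $b_{i-1}=b_{i+1}$, whose coefficient is zero, are omitted.
The remaining integrals converge.
\end{lem}

\begin{proof}
The word $b^{(i)}$ can begin with $0$ only if $i=1$ and $b_2=b_0$. It can end
with $1$ only if $i=n$ and $b_{n-1}=b_{n+1}$. This proves the last assertion.

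Let $s_1,\dots,s_{n-1}$ be the coordinates on $\Delta_{n-1}$, and put $s_0=0$,
$s_n=1$. Let $P_i$ be the integrand of $I(b^{(i)})$ for $1\leq i\leq n$, let
$P_0=P_{n+1}=0$, and set
\[
Q_i=\prod_{j=1}^{i}\frac{1}{s_j-b_j}\prod_{j=i+1}^{n}\frac{1}{s_{j-1}-b_j}
\qquad(0\leq i\leq n).
\]
Then $P_i=(s_i-b_i)Q_i$ and $P_{i+1}=(s_i-b_{i+1})Q_i$, so
$P_i-P_{i+1}=(b_{i+1}-b_i)Q_i$.

The nonconstant poles avoid $[0,1]$, so we may differentiate $I(b)$ under the
integral sign. In the $i$-th term of the derivative, $(t_i-b_i)^{-1}$ is
replaced by $b_i'(t_i-b_i)^{-2}$. Rename the other variables
$s_1,\dots,s_{n-1}$ and integrate $t_i$ from $s_{i-1}$ to $s_i$. The result is
$b_i'(Q_{i-1}-Q_i)$. Hence $dI(b)/dz$ is the integral over $\Delta_{n-1}$ of
\begin{align*}
\sum_{i=1}^n b_i'(Q_{i-1}-Q_i)
&=\sum_{i=0}^n(b_{i+1}'-b_i')Q_i\\
&=\sum_{i=0}^n\lambda_i(P_i-P_{i+1})
=\sum_{i=1}^n(\lambda_i-\lambda_{i-1})P_i. \qedhere
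\end{align*}
\end{proof}

\section{Main results}\label{proofs}

We begin with the classical values, which will be our constants of integration.

\begin{lem}\label{holder}
Let $v=(v_1,\dots,v_n)$ be a nonempty classical word and let
$1\neq\epsilon\in\mu_N$. Then
\[
I(v)=\sum_{k=0}^n(-1)^k\,
I(\epsilon^{v_k},\dots,\epsilon^{v_1})\,
I(\epsilon^{v_{k+1}-1},\dots,\epsilon^{v_n-1}).
\]
In particular $I(v)\in\U_n$.
\end{lem}

\begin{proof}
Let $0<p<1$. Cutting $\Delta_n$ according to the number of coordinates below
$p$ gives
\[
I(v)=\sum_{k=0}^n I(0;v_1,\dots,v_k;p)\,I(p;v_{k+1},\dots,v_n;1).
\]
The integrands on the right depend on $p$ only through the factors $p/(pt_i-1)$
and $(1-p)/(p+(1-p)t_i)$. Their denominators do not vanish for
$0\leq t_i\leq 1$ and $0<\operatorname{Re}p<1$. So the right side is
holomorphic in this strip, and the identity holds throughout the strip.

Take $p=1/(1-\epsilon)$, which has real part $1/2$. The map $t\mapsto 1-t/p$
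sends $0,1,p$ to $1,\epsilon,0$. Apply it to the first factor and reverse the
path. The map $t\mapsto(t-p)/(1-p)$ sends $0,1,p$ to $\epsilon^{-1},1,0$. Apply
it to the second factor. This gives the formula. Since $v_1=1$ and $v_n=0$, all
the words on its right side are unit words, and $I(v)\in\U_n$ by \eqref{prod}.
\end{proof}

For an admissible word $w=(a_1,\dots,a_n)$ and $0\leq z<1$, let $w_z$ be the
word obtained by replacing each letter $0$ by $z$. Put
\[
F_w(z)=I(z;w_z;1),\qquad\text{so that}\qquad F_w(0)=I(w).
\]
Let $\V_n$ be the $\mathbb{Z}$-span of the functions $c\,I(z;u;1)$ on $[0,1)$,
where $u$ is a unit word of length $m$, $0\leq m\leq n$, and $c\in\U_{n-m}$.

\begin{Thm}\label{func}
If $w$ is an admissible word of length $n$, then $F_w\in\V_n$.
\end{Thm}

\begin{proof}
We use induction on $n$. The case $n=0$ is trivial, so let $n\geq 1$. The map
$t\mapsto(t-z)/(1-z)$ gives $F_w=I(b_1,\dots,b_n)$, where
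\[
b_i=0\quad\text{if }a_i=0,\qquad\qquad
b_i=\frac{a_i-z}{1-z}\quad\text{if }a_i\in\mu_N .
\]
The letters $0$ and $1$ stay fixed, and the other $b_i$ avoid $[0,1]$.

\emph{The limit at $z=1$.} If $w$ is classical, $F_w$ is constant. Otherwise
some $a_i$ is neither $0$ nor $1$. For each such $i$ and all $t\in[0,1]$,
\[
\frac{1}{|t-b_i|}=\frac{1-z}{|z+(1-z)t-a_i|}
\leq\frac{2(1-z)}{\delta}\cdot\frac{1}{|t-a_i|},
\]
where $\delta>0$ is the distance from $[0,1]$ to $\mu_N\setminus\{1\}$. Since
$I(w)$ converges absolutely, we obtain
\begin{equation}\label{limit}
L(w):=\lim_{z\to 1}F_w(z)=
\begin{cases}
I(w)&\text{if $w$ is classical},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
By Lemma \ref{holder}, $L(w)\in\U_n$.

\emph{The derivative.} With $b_0=0$ and $b_{n+1}=1$, each difference
$b_{i+1}-b_i$ is a constant multiple of $1/(1-z)$ or of $(\eta-z)/(1-z)$ for
some $\eta\in\mu_N$. So Lemma \ref{diff} applies, and each $\lambda_i$ is an
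integer combination of the functions $1/(z-\eta)$, $\eta\in\mu_N$. The
integrals $I(b^{(i)})$ that occur are the functions $F_{w^{(i)}}$ with
$w^{(i)}$ admissible, and they lie in $\V_{n-1}$ by induction. Hence $F_w'$ is
a finite sum of terms
\[
\frac{c\,I(z;u;1)}{z-\eta},\qquad
\eta\in\mu_N,\quad u\text{ a unit word of length }m,\quad c\in\U_{n-1-m}.
\]

\emph{Integration.} If $u$ is empty and $\eta=1$, such a term has the primitive
$c\log(1-z)$. In every other case $(\eta,u)$ is a unit word, and the term has
the primitive $-c\,I(z;\eta,u;1)\in\V_n$. This primitive tends to $0$ as
$z\to 1$, because $I(z;\eta,u;1)$ is the part $t_1>z$ of the absolutely
convergent integral $I(\eta,u)$. Therefore
\[
F_w(z)=G(z)+\alpha\log(1-z)+\beta,
\]
where $\alpha,\beta\in\mathbb{C}$, $G\in\V_n$ and $G(z)\to 0$ as $z\to 1$. Now
\eqref{limit} forces $\alpha=0$ and $\beta=L(w)\in\U_n$. Thus $F_w\in\V_n$.
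\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $z=0$ in Theorem \ref{func}. By \eqref{prod}, every function in $\V_n$ has
its value at $0$ in $\U_n$. Hence $I(w)=F_w(0)\in\U_n$.
\end{proof}

\begin{rem}
The hypothesis $N\geq 2$ serves to supply the root $\epsilon$ in Lemma
\ref{holder}. It cannot be dropped, since for $N=1$ there is no unit value of
positive weight.
\end{rem}

\section{Calculation of the coefficients}\label{calc}

Keeping track of the induction above gives a closed formula.

\begin{Def}
Let $[\,\cdot\,]$ be $1$ if the enclosed statement holds and $0$ otherwise. For
$\eta\in\mu_N$ and $a,b\in\{0\}\cup\mu_N$, put $\nu_\eta(a,a)=0$ and
\[
\nu_\eta(a,b)=\bigl[\{a,b\}=\{0,\eta\}\bigr]-[\eta=1]\qquad(a\neq b).
\]
For an admissible word $w=(a_1,\dots,a_n)$, with $a_0=0$ and $a_{n+1}=1$, put
\[
\partial_\eta w=\sum_{i=1}^n
\bigl(\nu_\eta(a_i,a_{i+1})-\nu_\eta(a_{i-1},a_i)\bigr)\,w^{(i)}.
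\]
Only admissible words have nonzero coefficients here. We set $L(\emptyset)=1$,
and extend $\partial_\eta$, $w\mapsto F_w$ and the map $L$ of \eqref{limit}
linearly to integer combinations of admissible words.
\end{Def}

\begin{prop}\label{formula}
For every admissible word $w$ of length $n$,
\[
I(w)=\sum_{m=0}^n(-1)^m\sum_{(\eta_1,\dots,\eta_m)\ \mathrm{unit}}
L(\partial_{\eta_m}\cdots\partial_{\eta_1}w)\;I(\eta_1,\dots,\eta_m).
\]
\end{prop}

\begin{proof}
In the proof of Theorem \ref{func} we have
$\lambda_i=\sum_\eta\nu_\eta(a_i,a_{i+1})/(z-\eta)$. Hence
$F_w'=\sum_\eta F_{\partial_\eta w}/(z-\eta)$. The integration step then shows,
by induction on $n$, that
\[
F_w(z)=\sum_{m=0}^n(-1)^m\sum_{(\eta_1,\dots,\eta_m)\ \mathrm{unit}}
L(\partial_{\eta_m}\cdots\partial_{\eta_1}w)\;I(z;\eta_1,\dots,\eta_m;1).
\]
Indeed, the term $m=0$ is $\beta$, and the other terms make up $G$. Now put
$z=0$.
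\end{proof}

The factors $L(\cdots)$ are integer combinations of classical values. Expanding
them by Lemma \ref{holder} and multiplying out the shuffles gives the integers
in Theorem \ref{main}.

\begin{ex}
Let $1\neq\epsilon\in\mu_N$ and $\eta=\epsilon^{-1}$. In weight two,
Proposition \ref{formula} gives $I(\eta,0)=I(\eta,\eta)-I(1,\eta)$. By
\eqref{rep} this reads
\[
\zeta\binom{2}{\epsilon}
=\zeta\binom{1,\;1}{\epsilon^{-1},\epsilon}-\zeta\binom{1,1}{1,\epsilon}.
\]
The case $\epsilon=-1$ is \cite[Remark 3.4]{Li}. In weight three a nonzero
constant of integration appears:
\[
I(1,0,\eta)=I(1,1,\eta)-I(\eta,1,\eta)+I(1,0)\,I(\eta).
\]
Lemma \ref{holder} expresses it in unit values as
\[
I(1,0)=-\zeta(2)
=I(1,\epsilon^{-1})-I(\epsilon)\,I(\epsilon^{-1})+I(1,\epsilon).
\]
\end{ex}

\begin{thebibliography}{99}

\bibitem{BBBL} J.~M. Borwein, D.~M. Bradley, D.~J. Broadhurst and
P.~Lison\v{e}k, \emph{Special values of multiple polylogarithms}, Trans. Amer.
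Math. Soc. \textbf{353} (2001), 907--941.

\bibitem{Bro} F.~Brown, \emph{Multiple zeta values and periods of moduli spaces
$\overline{\mathfrak{M}}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{42} (2009), 371--489.

\bibitem{Del} P.~Deligne, \emph{Le groupe fondamental unipotent motivique de
$\mathbf{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{112} (2010), 101--141.

\bibitem{DG} P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux
motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005),
1--56.

\bibitem{Gla} C.~Glanois, \emph{Motivic unipotent fundamental groupoid of
$\mathbb{G}_m\setminus\mu_N$ and Galois descents}, J. Number Theory
\textbf{160} (2016), 334--384.

\bibitem{Gon} A.~B. Goncharov, \emph{Multiple polylogarithms and mixed Tate
motives}, arXiv:math/0103059.

\bibitem{HIST} M.~Hirose, K.~Iwaki, N.~Sato and K.~Tasaka, \emph{Duality/sum
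formulas for iterated integrals and their application to multiple zeta values},
arXiv:1704.06387.

\bibitem{HS1} M.~Hirose and N.~Sato, \emph{Iterated integrals on
$\mathbb{P}^1\setminus\{0,1,\infty,z\}$ and a class of relations among multiple
zeta values}, Adv. Math. \textbf{348} (2019), 163--182.

\bibitem{HS2} M.~Hirose and N.~Sato, \emph{The motivic Galois group of mixed
Tate motives over $\mathbb{Z}[1/2]$ and its action on the fundamental group of
$\mathbb{P}^1\setminus\{0,\pm1,\infty\}$}, arXiv:2007.04288.

\bibitem{Li} J.~Li, \emph{Unit cyclotomic multiple zeta values for
$\mu_2,\mu_3$ and $\mu_4$}, arXiv:2007.00173.

\bibitem{Pan} E.~Panzer, \emph{Feynman integrals and hyperlogarithms}, Ph.D.
thesis, arXiv:1506.07243.

\bibitem{Zlo} S.~A. Zlobin, \emph{Special values of generalized
polylogarithms}, arXiv:0712.1656.

\end{thebibliography}

\end{document}
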